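\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}
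\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Discrete VOP with Bochner's property]{Classification of discrete vector orthogonal polynomials with Bochner's property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical discrete orthogonal polynomials satisfy a 3-term recurrence relation and a second order difference equation. Horozov constructed vector orthogonal polynomials (VOP), with $(d+2)$-term recurrence relations, that are eigenfunctions of difference operators of higher order. He asked for a classification of all such systems.

We give this classification for every $d$ and every order. A system of VOP has a difference eigenoperator if and only if it is a Darboux transform, of an explicit kind, of one of Horozov's systems or of the continuous Hahn polynomials. The second case occurs only for $d=1$. For $d\ge2$ the order of the operator is $d+1$ times the degree of its eigenvalue. If the eigenvalue is linear, the system itself is one of Horozov's. For $d=1$ we obtain the solution of the Bochner--Krall problem on the uniform lattice. The proofs are algebraic and rest on a reduction to generalized Weyl algebras.
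\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Bochner \cite{Bo} determined the polynomial systems that consist of eigenfunctions of a second order differential operator. Lancaster \cite{Lan} treated orthogonal polynomials and second order difference operators. The present paper deals with difference operators of arbitrary order and with recurrence relations of arbitrary length.

Let $P_n(x)$, $n=0,1,\ldots$, be monic complex polynomials with $\deg P_n=n$. Following Van Iseghem \cite{VI}, we call them \emph{vector orthogonal polynomials} (VOP) if for some $d\ge1$
\begin{equation}\label{rec}
xP_n=P_{n+1}+\sum_{j=0}^d\gamma_j(n)P_{n-j},\qquad \gamma_d(n)\ne0\ \text{ for } n\ge d,
\end{equation}
where $P_n=0$ for $n<0$. For $d=1$ this is orthogonality with respect to a linear functional. The system has the \emph{discrete Bochner property} if
\begin{equation}\label{eig}
LP_n=\la_nP_n,\qquad Lf(x)=\sum_{j\in\Z}c_j(x)f(x+j\varepsilon),
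\end{equation}
where $L$ is nonscalar, the sum is finite, the $c_j$ are polynomials and $\varepsilon\neq0$. After rescaling $x$ we may assume that $\varepsilon=1$ and that the $j$ with $c_j\ne0$ generate $\Z$. We then call $L$ \emph{normalized}. Its \emph{order} $m$ is the difference between the largest and the smallest of these $j$.

Put $Df(x)=f(x+1)$, $\Delta=D-1$, $\nabla=D^{-1}-1$, $H=-x\nabla$ and $(x)_n=x(x-1)\cdots(x-n+1)$. Horozov \cite[Theorem 5.5]{Ho} proved that for polynomials $R$ and $q$ with $q(0)=0$ the system
\begin{equation}\label{hor}
e^{q(G)}(x)_n,\qquad G=R(H)\Delta,
\end{equation}
satisfies a finite recurrence and consists of eigenfunctions of $H+q'(G)G$. He proved the same for its differential analogue. His generalized Bochner problem, in the discrete case, is the following.

\begin{quote}
\emph{For all $m$ and $d$, determine the systems satisfying \eqref{rec} and \eqref{eig}.}
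\end{quote}

\noindent He also observed that his construction produces nothing resembling the Hahn polynomials, and left open whether this is a defect of the method.

The differential problem has recently been settled. Horozov, Shapiro and Tater \cite{HST} formulated conjectures and treated order three. Castillo and Shapiro \cite{CS} solved the case $d=1$, which is the classical Bochner--Krall problem, and Castillo \cite{Ca} solved the case $d\ge2$. These theorems do not carry over to difference operators through the map $(x)_n\mapsto y^n$ of \cite{Ho}. That map turns multiplication by $x$ into $y+y\partial_y$, and it turns $D^{-1}$ into $(1+\partial_y)^{-1}$, which is not a differential operator.

For difference operators of higher order the subject goes back to a question of Askey from 1991. Adding a point mass to a classical discrete weight does not work \cite{BH,BK}. The first examples with $d=1$ were found by Dur\'an \cite{Du1,Du2}, and large families were constructed by Dur\'an and de la Iglesia \cite{DI1,DI2}. As far as we know, no classification in arbitrary order was available, even for $d=1$.

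We solve the discrete problem. There are two types of \emph{basic systems} $Q_n$: the systems \eqref{hor} and the continuous Hahn polynomials. Each comes with two operators $U_\pm=a_\pm(x)D^{\pm1}$. For $N\ge0$ and nonzero polynomials $f_\pm$, the operators $f_\pm(x)U_\pm^N$ act on $Q_n$ as difference operators in $n$. Let $V$ be the greatest common right divisor of these two operators in $n$. Our results are as follows.

\begin{enumerate}
\item A system of VOP has the discrete Bochner property if and only if, after an affine change of $x$, it equals one of the systems $VQ_n$ for large $n$ (Theorem \ref{main}). A system of VOP is determined by its members of large degree.
\item If $d\ge2$, then $Q_n$ has the form \eqref{hor}, so there are no systems of Hahn type. In this case $m=(d+1)\deg\la$, where $\la_n=\la(n)$ (Theorem \ref{order}).
\item If $\la$ is linear, then $P_n$ itself has the form \eqref{hor} (Theorem \ref{linear}). This is the converse of Horozov's theorem.
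\end{enumerate}

Let us explain the method on the Charlier operator $L=x+a-aD-xD^{-1}$. Both $x$ and $L$ act on the Charlier polynomials by band matrices. Commutators with $x$ separate the terms of $L$, so $D$ and $xD^{-1}$ also act by band matrices. The same argument applies to any $L$. We show that, after one Darboux transformation, $L$ can be compared with an algebra of band operators generated by $x$ and just two terms $a_\pm(x)D^{\pm1}$. Suppose that $L$ involves the shifts $D^{-r},\ldots,D^s$. The comparison forces its extreme coefficients to have degrees at least $r\deg a_-$ and $s\deg a_+$. On the other hand, $L$ does not raise degrees, so its coefficients have degrees at most $r+s$. Hence either one of $a_\pm$ has degree at most $1$, or both are quadratic. The first alternative leads to \eqref{hor} and the second to the Hahn polynomials.

Several tools are borrowed. The algebra $\B$, the map $b$ and the factorization used in Proposition \ref{suff} come from Bakalov, Horozov and Yakimov \cite{BHY}. Casper and Yakimov \cite{CY} used such algebras for classification in the matrix Bochner problem. The involution in Sect.~\ref{basic} is the Hahn version of the one of Gr\"unbaum and Yakimov \cite{GY}. Generalized Weyl algebras are due to Bavula \cite{Ba}, and the link between Darboux transformations and one-sided ideals is familiar from the Weyl algebra \cite{BW}. Statements (2) and (3) have differential counterparts in \cite{Ca}, but we use no result of \cite{Ca} or \cite{CS}.

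The paper has three parts. Part \ref{I} contains preliminaries (Sect.~\ref{BT}) and the reduction (Sect.~\ref{red}). In Part \ref{II} we describe the basic systems (Sect.~\ref{basic}), prove the classification (Sect.~\ref{class}) and study the order of $L$ (Sect.~\ref{ordsec}). Part \ref{III} gives examples. Quadratic lattices and $q$-difference operators are not treated.

\part{Theory}\label{I}

\section{Elements of discrete bispectral theory}\label{BT}

Let $Tf(n)=f(n+1)$. We use the algebras
\[
\W=\C[x][D^{\pm1}]\subset\D=\C(x)[D^{\pm1}],\qquad \R=\C(n)[T^{\pm1}].
\]
For $0\ne E\in\R$ let $\tp E$ and $\bt E$ be the largest and the smallest exponent of $T$ in $E$, and put $\ord E=\tp E-\bt E$. These numbers are additive under multiplication, as is the order in $\D$. The units of $\R$ are its elements of order $0$. By division with remainder, every left ideal of $\R$ is principal and $\dim_{\C(n)}\R/\R E=\ord E$.

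We identify two sequences if they agree for large $n$. Then $\R$ acts on complex sequences, and the kernel of $E\neq 0$ has dimension $\ord E$. On the space $\M$ of sequences of rational functions of $x$ the algebras $\D$ and $\R$ both act, and the two actions commute.

We call the summands $c_j(x)D^j$ of an operator its \emph{terms}. Since $[x,c_jD^j]=-jc_jD^j$, a subspace of $\D$ that is stable under $\ad_x$ contains all terms of its elements.

Let $\mult_yf$ be the multiplicity of $y$ as a zero of $f$. Write $0\ne A\in\W$ as $\sum_ix^i\ell_i(D)$ with Laurent polynomials $\ell_i$, and define its \emph{weight} by
\[
\wt A=\max_{\ell_i\ne0}\,(i-\mult_1\ell_i).
\]

\begin{lemma}\label{weight}
(i) We have $Ax^n=\sum_{j\le\wt A}e_j(n)x^{n+j}$ with polynomials $e_j$, and $e_{\wt A}\ne0$. Hence $\deg Af=\deg f+\wt A$ when $\deg f$ is large, and the weight is additive.

(ii) If $A=\sum_{j=-r}^sc_jD^j$, then $\deg c_j\le\wt A+r+s$ for all $j$.
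\end{lemma}

\begin{proof}
On polynomials $D=e^{\partial_x}$. Expanding in $\partial_x$ gives the formula in (i). The polynomial $e_{\wt A}$ is a combination, with nonzero coefficients, of the $(n)_{i-\wt A}$ for those $i$ at which the maximum is attained. For (ii), note that $\mult_1\ell_i\le r+s$ whenever $\ell_i\ne0$.
\end{proof}

A \emph{system} is an element $P\in\M$ such that $P_n$ is a monic polynomial of degree $n$ for large $n$. The map $E\mapsto EP$ is injective on $\R$. Put
\[
\B(P)=\{A\in\W:\ AP\in\R P\},\qquad AP=b_P(A)P .
\]
Then $\B(P)$ is an algebra preserving $\R P$, and $b_P\colon\B(P)\to\R$ is an anti-homomorphism. By Lemma \ref{weight} it is injective and $\tp b_P(A)=\wt A$. If $x\in\B(P)$, clearing denominators in $x$ gives the cancellation rule
\begin{equation}\label{cancel}
\phi\in\C(x)\R P,\quad 0\ne E\in\R,\quad E\phi=0\quad\Longrightarrow\quad\phi=0 .
\end{equation}

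\begin{definition}
A \emph{Bochner system} is a system that satisfies \eqref{rec} and \eqref{eig} for large $n$, with $d\geq1$ and $L$ normalized.
\end{definition}

Here $\gamma_d$ may have finitely many zeros, so the Kravchuk and Hahn polynomials, continued to all degrees, are included. The next lemma is standard, cf.\ \cite{CS}.

\begin{lemma}\label{rational}
For a Bochner system, $\wt L=0$ and $\la_n=\la(n)$ with a nonconstant polynomial $\la$. Both $L$ and $x$ belong to $\B(P)$.
\end{lemma}

\begin{proof}
Lemma \ref{weight} gives $\wt L=0$ and $\la=e_0$. If $\la$ were constant, then $(L-\la)P=0$ would make $L$ scalar. Write $P_n=\sum_j\pi_j(n)x^{n-j}$. Then
\[
(\la(n)-\la(n-j))\,\pi_j(n)=\sum_{i<j}\pi_i(n)e_{i-j}(n-i).
\]
By induction each $\pi_j$ is a rational function for large $n$. Comparing the coefficients of $x^n,\ldots,x^{n-d}$ in \eqref{rec} shows the same for $\gamma_0,\ldots,\gamma_d$.
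\end{proof}

We write $\La=b_P(x)$, so that $\tp\La=1$ and $\bt\La=-d$.

\begin{lemma}\label{sub}
Let $P$ be a Bochner system and let $\Phi\ne0$ be an $\R$-submodule of $\R P$.

(i) If $A\in\B(P)$ preserves $\Phi$, then $\chi(A)\R P\subset\Phi$ for some nonzero $\chi\in\C[z]$.

(ii) If $L$ preserves $\Phi$, then $\Phi=\R P$.
\end{lemma}

\begin{proof}
The quotient $\R P/\Phi$ is finite-dimensional over $\C(n)$, and $A$ acts on it linearly. Let $\chi$ be the monic minimal polynomial. Since $A$ commutes with $T$, the coefficients of $\chi$ are invariant under $n\mapsto n+1$, so they are constants. For $A=L$ we get $\chi(\la(n))P\in\Phi$, and $\chi(\la(n))$ is a unit of $\R$.
\end{proof}

\begin{lemma}\label{poles}
Let $P$ be a system of VOP. No point is a zero of $P_n$ for all large $n$. If $A\in\D$ and $AP_n$ is a polynomial for all large $n$, then $A\in\W$.
\end{lemma}

\begin{proof}
Reading \eqref{rec} backwards, we see that a common zero would be a zero of $P_0=1$. By \eqref{rec}, the space of operators $A$ with the stated property is stable under left and right multiplication by $x$. So it contains each term $c_jD^j$ of $A$. If $y$ were a pole of $c_j$, then $y+j$ would be a common zero.
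\end{proof}

\section{Algebraic reduction}\label{red}

In this section $P$ is a Bochner system and $\B=\B(P)$.

\subsection{A generalized Weyl algebra close to $\B$}
For monic polynomials $a_\pm$ let $\A(a_+,a_-)$ be the algebra generated by $x$ and $U_\pm=a_\pm(x)D^{\pm1}$. Thus
\[
\A(a_+,a_-)=\bigoplus_{j>0}\C[x]U_-^j\ \oplus\ \C[x]\ \oplus\ \bigoplus_{j>0}\C[x]U_+^j .
\]
Since $x\in\B$, we have in the same way $\B=\bigoplus_j\C[x]g_j(x)D^j$ for some polynomials $g_j$, with $g_0=1$.

\begin{lemma}\label{support}
All $g_j$ are nonzero.
\end{lemma}

\begin{proof}
The set of $j$ with $g_j\ne0$ is closed under addition and contains the exponents occurring in $L$. As $L$ is normalized, it suffices to show that this set is symmetric. Let $g_j\ne0$. The submodule $g_jD^j\R P$ is nonzero and stable under $x$. By Lemma \ref{sub} it contains $\chi(x)P$ for some $\chi\ne0$. Then $D^{-j}\chi(x)P\in g_j(x-j)\R P\subset\R P$, so $g_{-j}\ne0$.
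\end{proof}

\begin{lemma}\label{compare}
There are monic polynomials $a_+,a_-,\theta$ and an integer $N\ge0$ with the following properties. The zeros of $a_+$ have negative real parts and those of $a_-$ have positive real parts. With $\A=\A(a_+,a_-)$ and $A_\pm=g_{\pm N}D^{\pm N}\theta$,
\begin{equation}\label{incl}
\theta\A\theta\subset\B,\qquad \B\theta\subset\A,\qquad \B\theta^3\subset A_+\B+A_-\B .
\end{equation}
\end{lemma}

\begin{proof}
Order each class of $\C/\Z$ by the real part. For $y,y'$ in the same class put $\delta(y,y')=\mult_yg_{y'-y}$. A term $cD^j\in\W$ lies in $\B$ if and only if $\mult_yc\ge\delta(y,y+j)$ for all $y$. Since $g_{i+j}(x)$ divides $g_i(x)g_j(x+i)$,
\begin{equation}\label{tri}
\delta(y,y'')\le\delta(y,y')+\delta(y',y'').
\end{equation}
Going from $y$ to $y'$ by unit steps, we find $\delta\le M:=\deg(g_1g_{-1})$. We also find that $\delta$ vanishes on every class containing no zero of $g_1g_{-1}$. On these classes there will be nothing to check.

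In each of the finitely many other classes choose $\xi<\eta$ with $\re\xi<0<\re\eta$, so that the zeros of $g_1g_{-1}$ in the class lie strictly between $\xi$ and $\eta$. Call the points strictly between $\xi$ and $\eta$ \emph{inner}. By \eqref{tri}, $\delta(y,y')=0$ if $y,y'\le\xi$ or $y,y'\ge\eta$. Using \eqref{tri} again,
\[
\delta(y,y')=\delta(\xi,\eta),\quad\delta(y',y)=\delta(\eta,\xi)\qquad\text{for } y\le\xi,\ y'\ge\eta .
\]
Taking products over these classes, define
\[
a_+=\prod(x-\xi)^{\delta(\xi,\eta)},\qquad a_-=\prod(x-\eta)^{\delta(\eta,\xi)},\qquad\theta=\prod_{y\text{ inner}}(x-y)^M .
\]
Membership in $\A$ is described like membership in $\B$, with $\delta$ replaced by
\[
\delta_0(y,y')=\begin{cases}\delta(\xi,\eta),&y\le\xi<y',\\ \delta(\eta,\xi),&y'<\eta\le y,\\0&\text{otherwise.}\end{cases}
\]
Let $y'=y+j$. Multiplying $cD^j$ by $\theta$ on the left adds $\mult_y\theta$ to $\mult_yc$, and multiplying on the right adds $\mult_{y'}\theta$.

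We have $0\le\delta,\delta_0\le M$, and $\delta(y,y')=\delta_0(y,y')$ if neither point is inner. This gives the first inclusion. If $y'$ is not inner and $\delta_0(y,y')>0$, then $y$ is not inner either. This gives the second.

The coefficients of $D^j$ in $A_+\B+A_-\B$ form an ideal of $\C[x]$. Its generator has multiplicity $\min(k_+,k_-)$ at $y$, where
\[
k_\pm=\delta(y,y\pm N)+\mult_{y\pm N}\theta+\delta(y\pm N,y').
\]
Choose $N\ge\eta-\xi$ for all the classes. We need $\min(k_+,k_-)\le\delta(y,y')+3\mult_{y'}\theta$. If $y'$ is inner, this follows from $k_\pm\le3M$. Let $y'\ge\eta$. If $y>\xi$, then $y+N\ge\eta$ and $k_+=\delta(y,y+N)\le\delta(y,y')$. If $y\le\xi$, then $k_-=\delta(y-N,y')\le\delta(y,y')$. The case $y'\le\xi$ is symmetric.
\end{proof}

By the second inclusion, $A_\pm=f_\pm(x)U_\pm^N$ for some nonzero polynomials $f_\pm$.

\subsection{A new system}

\begin{proposition}\label{reduction}
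There is a system $Q$ with $\A\subset\B(Q)$ and the following properties.

(i) $P=VQ$, where $V=1+\sum_{j=1}^kv_j(n)T^{-j}$ generates the left ideal $\R\,b_Q(A_+)+\R\,b_Q(A_-)$. Moreover $\La V=Vb_Q(x)$.

(ii) The space $\F=\C[L]\theta$ is an infinite-dimensional subspace of $\A$. All nonzero $A\in\F$ have weight $w:=\deg\theta$ and the same value of $\bt b_Q(A)$.
\end{proposition}

\begin{proof}
Put $\Psi=\R P$ and $\Psi'=\A\theta\Psi$. Then $\Psi'$ consists of sequences of polynomials and is stable under $\A$ and $\R$. By \eqref{incl}, $\theta\Psi'$ is a nonzero submodule of $\Psi\cong\R$. Hence $\Psi'=\R Q$ with $\theta Q\in\R P$. So $\deg Q_n-n$ is constant for large $n$, and the leading coefficient of $Q_n$ is rational in $n$. Multiplying $Q$ by a unit of $\R$, we make it a system. Clearly $\A\subset\B(Q)$.

By Lemma \ref{sub}(ii), $\B\theta^i\Psi=\Psi$ for all $i\geq0$. Hence $\Psi=\B\theta^2\Psi\subset\A\theta\Psi=\Psi'$, and
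\[
\Psi=\B\theta^3\Psi\subset A_+\Psi+A_-\Psi\subset A_+\Psi'+A_-\Psi'\subset\B\theta\Psi'\subset\Psi .
\]
Thus $\R P=(\R\,b_Q(A_+)+\R\,b_Q(A_-))Q$, and $P=VQ$ for a generator $V$ of this ideal. It has the stated form because $P_n$ and $Q_n$ are monic of degree $n$.

For $A\in\A\cap\B$, computing $AP$ in two ways gives $b_P(A)V=Vb_Q(A)$. Taking $A=x$ completes (i). The same identity shows that $b_P(A)$ and $b_Q(A)$ have the same extreme exponents. Now (ii) follows from $\F\subset\B\theta\subset\A\cap\B$ and $b_P(g(L)\theta)=\theta(\La)g(\la(n))$.
\end{proof}

\subsection{The possible algebras}
We do not yet know that $Q$ has an eigenoperator. The space $\F$ will serve as a substitute. Write $b=b_Q$, and let $\A_{\le i}$ be the space of elements of $\A$ of weight at most $i$, including $0$.

\begin{lemma}\label{quadratic}
Suppose that $\deg a_+\ge2$ and $\deg a_-\ge2$. Then both degrees equal $2$, and for large $n$ the $Q_n$ are eigenfunctions of $L_0=a_+\Delta+a_-\nabla$.
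\end{lemma}

\begin{proof}
Let $0\ne A=\sum_{j=-r}^sc_jD^j\in\A_{\le w}$, with $r,s\ge0$ as small as possible. The coefficients $c_s$ and $c_{-r}$ are divisible by those of $U_+^s$ and $U_-^r$. By Lemma \ref{weight}(ii),
\[
s\deg a_+\le w+r+s,\qquad r\deg a_-\le w+r+s .
\]
Therefore $|r-s|\le w$ and $s(\deg a_+-2)+r(\deg a_--2)\le2w$. If one of the degrees exceeded $2$, then $r$, $s$ and all $\deg c_j$ would be bounded. This is impossible because $\F\subset\A_{\le w}$.

So both degrees are $2$. Let $\mathcal X_s$ be the subspace of $\A_{\le w}$ of operators with no shift above $D^s$. It is finite-dimensional. For $s\ge1$ the coefficient of $D^s$ in an element of $\mathcal X_s$ has degree at most $2s+2w$ and is divisible by a fixed polynomial of degree $2s$. Hence $\dim\mathcal X_s/\mathcal X_{s-1}\le2w+1$.

The operator $L_0$ lies in $\A$ and has weight $0$, because $a_\pm$ are monic. Suppose that $\bt b(L_0)<0$. Choose a subspace $\F_0\subset\F$ of dimension $2w+2$, and $s\geq 0$ with $\F_0\subset\mathcal X_s$. On the nonzero elements of $\F_0L_0^j$ the function $\bt b(\cdot)$ is constant, and its value strictly decreases with $j$. So the sum of the spaces $\F_0L_0^j$, $0\le j\le i$, is direct. It lies in $\mathcal X_{s+i}$, whence
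\[
(i+1)(2w+2)\le\dim\mathcal X_s+i(2w+1).
\]
This fails for large $i$. Hence $b(L_0)\in\C(n)$.
\end{proof}

In the remaining cases we shall look for a lowering operator.

\begin{lemma}\label{lower}
Let $G\in\A$ have weight $-1$ and satisfy $\A_{\le0}G\subset G\A_{\le0}$. Then $b(G)\in\C(n)T^{-1}$.
\end{lemma}

\begin{proof}
Let $e=\ord b(G)$. The kernel $K_i$ of $b(G)^i$ on complex sequences has dimension $ie$. For $A\in\A_{\le0}$ we have $AG^i=G^iA'$ with $A'\in\A_{\le0}$. Hence $b(G)^ib(A)=b(A')b(G)^i$, and $b(A)$ preserves $K_i$.

The space $\F G^w\subset\A_{\le0}$ is infinite-dimensional, so it contains some $A\ne0$ with $b(A)K_i=0$. Thus $ie\le\ord b(A)$. By Proposition \ref{reduction}(ii), $\ord b(A)$ is the same for all nonzero $A\in\F G^w$. Since $i$ is arbitrary, $e=0$.
\end{proof}

\part{Applications}\label{II}

\section{The basic systems}\label{basic}

\subsection{Type I: Horozov's systems}
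Let $R$ be a monic polynomial of degree $\rho$. Take $a_+=R$ and $a_-=x$, and put
\[
Y=U_-=xD^{-1},\quad H=x-Y,\quad G=R(H)\Delta,\quad S(z)=zR(z-1).
\]
The operators $Y,H,G$ send $(x)_n$ to $(x)_{n+1}$, $n(x)_n$ and $S(n)(x)_{n-1}$. Hence
\begin{equation}\label{rel}
[H,Y]=Y,\quad[H,G]=-G,\quad YG=S(H),\quad GY=S(H+1).
\end{equation}
Also $YU_+=S(x)$ and $xY=Y(x+1)$. Therefore $G-U_+=Y^{-1}(S(x-Y)-S(x))$ is a polynomial in $x$ and $Y$, with lowest term $(-1)^{\rho+1}Y^\rho$. It follows that $\A=\A(R,x)$ is generated by $Y,H,G$. By \eqref{rel} it is the sum of the spaces $\C[H]Y^j$ and $\C[H]G^j$, so
\begin{equation}\label{neg}
\A_{\le0}=\bigoplus_{j\ge0}\C[H]G^j .
\end{equation}

Let $q$ be a polynomial with $q(0)=0$. Put $p(z)=zq'(z)$ and
\[
Q_n=e^{q(G)}(x)_n,\qquad L_0=e^{q(G)}He^{-q(G)}=H+p(G).
\]
Then $Q_n$ is the only monic polynomial with $L_0Q_n=nQ_n$. Set
\[
t=S(n)T^{-1},\qquad h=n-p(t).
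\]
We have $GQ=tQ$, $HQ=hQ$ and $tYQ=YGQ=S(h)Q$. So $\A\subset\B(Q)$, and we recover Horozov's recurrence in the form
\begin{equation}\label{La0}
\La_0:=b_Q(x)=t^{-1}S(h)+h .
\end{equation}

Suppose $q\ne0$, and let $p_lz^l$ be the leading term of $p$. The highest powers of $t$ in the two summands of \eqref{La0} are $(-p_l)^{\rho+1}t^{l(\rho+1)-1}$ and $-p_lt^l$. They cancel only if $\rho=1$ and $q(z)=z$. In that case, and for $q=0$, we have $\bt\La_0\ge0$, and we call the pair $(R,q)$ \emph{degenerate}. Otherwise the lowest term of $\La_0$ is $ct^d$ with a constant $c\ne0$ and
\begin{equation}\label{d}
d+1=l+\max(1,l\rho)=\ord L_0 .
\end{equation}
The second equality holds because the extreme exponents of $D$ in $L_0=x-Y+p(G)$ are $l$ and $-\max(1,l\rho)$.

We call $Q$ a \emph{basic system of type I} if $(R,q)$ is not degenerate and all zeros of $R$ have negative real parts. Then $S(n)\ne0$ for $n\ge1$. So the derivation of \eqref{La0} is valid for all $n\ge0$, and $Q$ is a system of VOP.

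\subsection{Type II: continuous Hahn polynomials}
Let $\alpha_1,\alpha_2,\beta_1,\beta_2$ have positive real parts and sum $\sigma$. Take
\[
a_+=(x+\alpha_1)(x+\alpha_2),\quad a_-=(x-\beta_1)(x-\beta_2),\quad L_0=a_+\Delta+a_-\nabla .
\]
The eigenvalues $n(n+\sigma-1)$ of $L_0$ on $\C[x]$ are distinct. Its monic eigenpolynomials $Q_n$ form a \emph{basic system of type II}. They are the continuous Hahn polynomials, our $x$ being the $ix$ of \cite[\S9.4]{KLS}. Put $n^*=1-\sigma-n$ and
\[
u(n)=\frac{n(n+\alpha_2+\beta_1-1)(n+\alpha_2+\beta_2-1)}{(2n+\sigma-2)(2n+\sigma-1)},\qquad\gamma(n)=u(n)u(n^*+1).
\]
The recurrence relation of \cite[\S9.4]{KLS} reads $xQ=\La_0Q$ with
\[
\La_0=T-\alpha_1-u(n)-u(n^*)+\gamma(n)T^{-1}.
\]
Since $U_\pm$ are terms of $L_0$, the algebra $\A=\A(a_+,a_-)$ is generated by $x$ and $L_0$. So $\A\subset\B(Q)$.

Define an automorphism $\iota$ of $\R$ by $\iota(n)=n^*$ and $\iota(T)=\gamma(n)T^{-1}$. As $\gamma(n^*)=\gamma(n+1)$, it sends $\gamma(n)T^{-1}$ to $T$. It therefore fixes $\La_0$ and $n(n+\sigma-1)$, and hence every element of $b_Q(\A)$.

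For type I we let $\iota$ be the identity. For both types, the $\iota$-invariant polynomials in $n$ are exactly the polynomials in $\la_0(n):=b_Q(L_0)$.

\begin{lemma}\label{lattice}
Let $Q$ be a basic system and $K\ge0$. There is a nonzero $\mu\in\C[n]$ such that $b_Q(\A)$ contains every $\iota$-invariant operator $\sum_{|j|\le K}e_j(n)T^j$ with all $e_j\in\mu\,\C[n]$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the left $\C(n)$-span of $b_Q(\A)$. Right multiplication by $\la_0$ preserves $\mathcal E$. It is $\C(n)$-linear and has the eigenvectors $T^j$, with distinct eigenvalues $\la_0(n+j)$. So $\mathcal E$ is spanned by the powers of $T$ that it contains. If $T^j\in\mathcal E$, then $T^j\La_0\in\mathcal E$, and so $T^{j+1},T^{j-d}\in\mathcal E$. Since $1\in\mathcal E$ and $d\geq 1$, we get $\mathcal E=\R$.

Choose a $\C(n)$-basis $\{E_i\}$ of $\R$ inside $b_Q(\A)$. Let $\mu$ be a common denominator of the coordinates of the $T^j$, $|j|\le K$. An operator as in the statement has polynomial coordinates. They are $\iota$-invariant, because $\iota$ fixes the operator and each $E_i$. Hence they are polynomials in $\la_0$ and belong to $b_Q(\A)$.
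\end{proof}

\section{Classification of discrete VOP}\label{class}

\begin{definition}\label{transform}
Let $Q$ be a basic system, $N\ge0$, and $f_\pm$ nonzero polynomials. Let $V=1+\sum_{j=1}^kv_j(n)T^{-j}$ be the greatest common right divisor of $b_Q(f_+U_+^N)$ and $b_Q(f_-U_-^N)$, that is, the generator of this form of the left ideal that they generate. We put
\[
Q[N,f_+,f_-]=VQ .
\]
\end{definition}

The operator $V$ is found by the Euclidean algorithm. Equivalently, let $\phi_1,\ldots,\phi_k$ be a basis of the common kernel of the two operators. Then $(VQ)_n$ is proportional to the Casorati determinant with the rows $(Q_{n-j})_{j=0}^k$ and $(\phi_i(n-j))_{j=0}^k$.

\begin{proposition}\label{nec}
After a substitution $x\mapsto\pm x+c$ and monic normalization, every Bochner system has the form $Q[N,f_+,f_-]$.
\end{proposition}

\begin{proof}
Take $\A$, $Q$, $N$ and $f_\pm$ from Sect.~\ref{red}, and write $b=b_Q$. We must identify $Q$. If both $a_\pm$ have degree at least $2$, then $Q$ is of type II by Lemma \ref{quadratic}.

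The reflection $x\mapsto-x$ replaces $a_\pm(x)$ by $a_\mp(-x)$, up to sign, and preserves the condition on their zeros. So we may assume that $\deg a_-=1$ or $\deg a_+=0$. Degenerate pairs $(R,q)$ cannot occur below, because $\bt b(x)=-d<0$ by Proposition \ref{reduction}(i).

\smallskip
\emph{Case $\deg a_-=1$.} Translate $x$ so that $a_-=x$, and put $R=a_+$. The zeros of $R$ still have negative real parts. By \eqref{rel} and \eqref{neg}, Lemma \ref{lower} applies to $G=R(H)\Delta$. Comparing leading coefficients gives
\[
b(G)=t=S(n)T^{-1},\qquad b(H)=n+\sum_{j\ge1}e_j(n)t^j
\]
with rational $e_j$. From $[H,G]=-G$ we get $[b(H),t]=t=[n,t]$. So each $e_j$ is periodic, hence constant. Thus $b(H)=n-tq'(t)$ for a polynomial $q$ with $q(0)=0$, and $(H+q'(G)G)Q=nQ$. Therefore $Q$ is of type I.

\smallskip
\emph{Case $a_+=1$.} Now $D\in\A$. We check that Lemma \ref{lower} applies to $\Delta$. An element $A\in\A_{\le0}$ has the form $\sum_ix^i\Delta^i\tilde\ell_i(D)$ with Laurent polynomials $\tilde\ell_i$. The identity $x\Delta^j=\Delta^{j-1}(\Delta x-jD)$ gives $x^i\Delta^{i+1}\in\Delta\W$. So $A\Delta=\Delta A'$ for some $A'\in\W$ of weight at most $0$. The terms of $A'$ satisfy $A'_j=DA'_{j-1}-(A\Delta)_j$. By ascending induction on $j$ they lie in $\A$.

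Hence $b(\Delta)=t=nT^{-1}$. From $[\Delta,x]=D$ we get $[b(x),t]=1+t$. Since $[T,t]=1$, the difference $b(x)-(1+t)T$ commutes with $t$. It contains no positive power of $T$, so it is a polynomial in $t$ with constant coefficients. After a translation of $x$ this polynomial vanishes at $-1$, and we can write
\[
b(x)=(1+t)(T-q'(t)),\qquad q(0)=0 .
\]
Let $Y=xD^{-1}=(x/a_-)U_-$. Then $xQ=YDQ=(1+t)YQ$, and \eqref{cancel} gives $YQ=(T-q'(t))Q$. Consequently $HQ=(n-tq'(t))Q$, so $Q$ is of type I with $R=1$.

Finally, $a_-(0)=0$. Otherwise $D^{-1}\in\C[x]Y+\C[x]U_-\subset\B(Q)$, and $b(D)=1+t$ would be a unit of $\R$. So $f_-U_-^N\in\C[x]Y^N$, as Definition \ref{transform} requires for this basic system.
\end{proof}

\begin{proposition}\label{suff}
Every system $P=Q[N,f_+,f_-]$ satisfies, for large $n$, a recurrence \eqref{rec} with the same $d$ as $Q$. It also satisfies $LP=\la(n)P$ for some $L\in\D$ and some nonconstant polynomial $\la$.
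\end{proposition}

\begin{proof}
Write $b=b_Q$ and $A_\pm=f_\pm U_\pm^N$. The module $\R P=A_+\R Q+A_-\R Q$ is stable under $x$. So $xP=\La P$ with $\La\in\R$ and $\La V=V\La_0$. This proves the first claim.

The product $\theta=A_+U_-^N$ is a nonzero polynomial in $x$, and $b(\theta)\in\R V$. Thus there is $V'\in\R$ with
\[
\theta(\La_0)=V'V,\qquad\theta(\La)=VV' ,
\]
the second equality following from $\La V=V\La_0$.

We claim that $V'\la V\in b(\A)$ for some nonconstant polynomial $\la(n)$. The exponents of $T$ in $V'\la V$ lie in a fixed range. Its coefficients are combinations of finitely many shifts of $\la$ with fixed rational coefficients. So they lie in the ideal $\mu\,\C[n]$ of Lemma \ref{lattice} whenever $\la$ is divisible by a suitable nonconstant polynomial $\la_1$. For type I this proves the claim.

For type II the ideal $\R V$ is $\iota$-stable, so $\iota(V)=EV$ for a unit $E\in\C(n)T^j$. Then $\iota(V')=V'E^{-1}$, and
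\[
\iota(V'\la(n)V)=V'\la(n^*+j)V .
\]
For $\la(n)=\la_1(n)\la_1(n^*+j)$ the operator $V'\la V$ is $\iota$-invariant, and the claim follows.

Let $V'\la V=b(A)$ and put $L=A\theta^{-1}$. Then
\[
\theta(\La)LP=L\theta P=AP=Vb(A)Q=\theta(\La)\la P .
\]
Since $\D=\C(x)\A$, we have $LP\in\C(x)\R Q$. Now \eqref{cancel} gives $LP=\la P$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $\{P_n\}$ be a system of VOP. The following are equivalent.

(i) It has the discrete Bochner property.

(ii) After an affine change of $x$ and monic normalization, it coincides for large $n$ with a system $Q[N,f_+,f_-]$, where $Q$ is a basic system of type I or II.

The systems $P$ and $Q$ have the same $d$, so type II occurs only for $d=1$. The polynomials $f_\pm$ can be chosen so that each of their zeros differs by an integer from a zero of $a_+a_-$.
\end{theorem}

\begin{proof}
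Proposition \ref{nec} shows that (i) implies (ii). Assume (ii), and take $L$ from Proposition \ref{suff}. By Lemma \ref{poles}, $L\in\W$, and by Lemma \ref{weight}, $L$ does not raise degrees. Let $LP_n=\la(n)P_n$ for $n\ge n_0\ge1$. Let $\chi$ be the characteristic polynomial of $L$ on the polynomials of degree less than $n_0$. Then $\chi(L)$ is nonscalar and has every $P_n$ as an eigenfunction. This proves (i).

It remains to prove the last statement. The polynomials $f_+$ and $f_-$ have no common zero, since it would be a zero of $P_n$ for all large $n$. The zeros of the polynomial $\pi=U_-^NU_+^N$ differ by integers from zeros of $a_+a_-$. We have $(f_-U_-^N)U_+^{2N}=f_-\pi U_+^N$. Hence replacing $f_+$ by $\gcd(f_+,f_-\pi)$ changes neither the right ideal $f_+U_+^N\A+f_-U_-^N\A$ nor $V$. The new $f_+$ divides $\pi$. We then treat $f_-$ in the same way.
\end{proof}

\begin{remark}
In \eqref{rec}, $\gamma_d(n)P_{n-d}$ is the remainder of $xP_n$ after reduction by $P_{n+1},\ldots,P_{n-d+1}$. So the members of large degree determine the whole system of VOP. In particular, each basic system produces at most countably many systems of VOP. This differs from the differential case, where the Krall polynomials contain free masses.

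Different data may give the same system. For given data, finitely many of the above reductions decide whether $\gamma_d(n)\ne0$ for all $n\ge d$. We do not give a closed formula for this condition.
\end{remark}

\begin{corollary}
Let $\{P_n\}$ be orthogonal with respect to a functional $\mathcal L$ and have the discrete Bochner property. Then, up to an affine change of $x$, some polynomial multiple $\pi(x)\mathcal L$ is a Charlier, Meixner or continuous Hahn functional, with possibly complex parameters.
\end{corollary}

\begin{proof}
By \eqref{d}, the basic systems of type I with $d=1$ have $l=1$ and $\rho\le1$. These are the Charlier and Meixner polynomials \cite[Sect.~7]{Ho}. Let $\mathcal L_0$ be the functional of $Q$. Since $P=VQ$, we have $\mathcal L_0(P_n)=0$ for large $n$. Hence $\mathcal L_0=\pi\mathcal L$ with $\pi=\sum_n\mathcal L_0(P_n)P_n/\mathcal L(P_n^2)$.
\end{proof}

\section{Order of the operator vs.\ length of the recurrence}\label{ordsec}

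\begin{theorem}\label{order}
Let $P$ be a Bochner system whose operator $L$ has order $m$, and let $Q$ be the basic system constructed in Proposition \ref{nec}.

(i) If $Q$ is of type I, in particular if $d\ge2$, then $m=(d+1)\deg\la$.

(ii) If $Q$ is of type II, then $m=\deg\la$ and $m$ is even.

Thus VOP with a $(d+2)$-term recurrence and a normalized eigenoperator of order $m$ exist if and only if $m$ is a positive multiple of $d+1$.
\end{theorem}

\begin{proof}
(i) By Lemma \ref{lattice} there are a polynomial $\mu\ne0$ and $W\in\A$ with $b_Q(W)=\mu V$. Then $WQ=\mu P$, so $LWQ=\la(n)WQ=W\la(L_0)Q$. Hence $LW=W\la(L_0)$. Comparing orders and using \eqref{d} gives the claim.

(ii) Let $L=\sum_{j=-r}^sc_jD^j$ with $r,s\ge0$ as small as possible, and let $e=\max_j\deg c_j$. The operators $L^i\theta$ lie in $\A$, and their coefficients have degrees at most $ie+\deg\theta$. Considering the extreme terms and letting $i\to\infty$, we get $e\ge2s$ and $e\ge2r$. Lemma \ref{weight}(ii) gives $e\le r+s$. So $r=s$ and $e=2s=m$. In the expansion $L=\sum_{i\le m}x^i\ell_i(D)$ we then have $\mult_1\ell_m=m$. The proof of Lemma \ref{weight}(i) gives $\deg\la=m$.

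For existence, take $R=1$, $\deg q=d$ and a generic polynomial in $L_0$ of degree $m/(d+1)$.
\end{proof}

We finish with the converse of Horozov's theorem. Here no Darboux transformation is needed.

\begin{theorem}\label{linear}
Let $\{P_n\}$ be a system of VOP satisfying \eqref{eig}, with $L$ normalized and $\deg\la=1$. (For $d\ge2$ the last condition is equivalent to $m=d+1$.) Then, after a substitution $x\mapsto\pm x+c$ and monic normalization, $P_n$ has the form \eqref{hor} for all $n\geq0$.
\end{theorem}

\begin{proof}
We may assume $\la(n)=n$. By Theorem \ref{order}, $P=VQ$ with $Q$ of type I. We use $q,p,t,h,\rho$ and $\La_0$ from Sect.~\ref{basic}. Choose $\mu\in\C(n)$ so that the lowest term of $\tilde V=\mu V$ is a power of $t$. Put $\B=\B(P)$, $\tilde P=\mu P$ and $\tilde b(A)=\mu b_P(A)\mu^{-1}$, so that $A\tilde P=\tilde b(A)\tilde P$. The operator $X=\tilde b(x)$ satisfies $X\tilde V=\tilde V\La_0$. Hence
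\[
X=\sum_{j=-1}^dX_j(n)t^j,\qquad X_{-1}\neq0,\quad X_d=c\in\C\setminus\{0\}.
\]

\emph{Step 1: the $X_j$ are polynomials.} The algebra $\tilde b(\B)$ contains $n$ and $X$, and so it contains each $X_jt^j$. Since $\ad_x$ is locally finite on $\B$, the operator $\ad_X$ is locally finite on $\tilde b(\B)$. The coefficient of $t^{j+id}$ in $\ad_X^i(X_jt^j)$ must therefore vanish for large $i$. This coefficient is obtained from $c^iX_j$ by applying the map $f(n)\mapsto f(n-d)-f(n)$ exactly $i$ times. A rational function annihilated by a power of this map is a polynomial.

\emph{Step 2: the form of $X$.} The algebra $\C[n][t^{\pm1}]$ has the basis $t^jh^i$, and $[h,t]=t$. Give $t^jh^i$ the degree $\omega=i+j\max(1,\rho)$. The associated graded algebra is a commutative domain, and $\omega([E,E'])\le\omega(E)+\omega(E')-1$. So $\omega$ is additive and extends to the skew field of fractions, which contains $\R$.

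By \eqref{La0}, $\omega(\La_0)=1$. The nonzero elements $E$ with $\omega([E,\La_0])\le\omega(E)$ form a multiplicative group. This group contains all nonzero elements of $\C[n][t^{\pm1}]$, and hence it contains $\tilde V$. So $X-\La_0=[\tilde V,\La_0]\tilde V^{-1}$ has degree at most $0$. By Step 1 it is a combination of the $t^jh^i$ with $j\ge-1$. Therefore
\[
X=t^{-1}S_1(h)+h+c_0
\]
for a nonzero polynomial $S_1$ and a constant $c_0$.

\emph{Step 3: the form of $L$.} By Lemma \ref{support}, $\D$ is the localization of $\B$ at the nonzero polynomials in $x$. So $\tilde b$ extends to an anti-homomorphism from the skew field of $\D$ to that of $\R$. It is bijective, because its image contains $n$ and $X_{-1}t^{-1}$.

Let $Y_1$ be the preimage of $E=t^{-1}S_1(h)$. From $[E,X]=E$ we get $[x,Y_1]=Y_1$. Expanding $Y_1$ in $\C(x)((D))$ shows that $Y_1=g(x)D^{-1}$ with $g$ rational. Choose a polynomial $\pi\ne0$ with $\pi Y_1\in\B$. Then $\pi Y_1\tilde P=E\pi(X)\tilde P=\pi E\tilde P$, so $Y_1\tilde P=E\tilde P$. By Lemma \ref{poles}, $g$ is a polynomial. It is monic of degree $1$, because $E$ and $X$ have the same coefficient of $T$.

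Translate $x$ so that $Y_1=Y=xD^{-1}$; this changes only $c_0$. Now $\tilde b(H)=h+c_0$, and comparison of leading coefficients in $HP_n$ gives $c_0=0$. The operator $G_1=Y^{-1}S_1(H)\in\D$ satisfies $\tilde b(G_1)=S_1(h)E^{-1}=t$. Since $n=h+p(t)$, we conclude that $L=H+p(G_1)$.

\emph{Step 4: $S_1(0)=0$.} Equations \eqref{rec} and \eqref{eig} hold for all $n\ge0$. Applying a suitable polynomial in $\ad_L$ to $x$, we obtain $A\in\B$ with $AP_n=\gamma_d(n)P_{n-d}$ for all $n\geq0$. We have $\tilde b(A)=ct^d$, so $A=cG_1^d$.

For $n\in\Z$ put $(x)_n=Y^n1$. Then $G_1(x)_n=S_1(n)(x)_{n-1}$, and
\[
A(x)_n=c\,S_1(n)\cdots S_1(n-d+1)\,(x)_{n-d}.
\]
For $n\ge d$ the coefficient equals $\gamma_d(n)\ne0$, so $S_1$ has no positive integer zeros. For $n=d-1$ the left-hand side vanishes, so $S_1(0)=0$. Write $S_1(z)=zR_1(z-1)$. Then $G_1=R_1(H)\Delta$ and $L=H+q'(G_1)G_1$. The monic eigenpolynomials of this operator are $e^{q(G_1)}(x)_n$.
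\end{proof}

\part{Examples}\label{III}

\section{Elementary examples}

\begin{example}
Let the order $m$ be an odd prime. By Theorem \ref{order}, $d=m-1$ and $\la$ is linear. Theorem \ref{linear} and \eqref{d} leave two possibilities for a system of VOP. Up to affine changes of $x$ and of $L$,
\[
L=H+\sum_{j=1}^{m-1}p_j\Delta^j,\quad p_{m-1}\ne0,\qquad\text{or}\qquad L=H+R(H)\Delta,\quad\deg R=m-1 ,
\]
where $R$ need not be monic. For $m=3$ this is the discrete counterpart of the main theorem of \cite{HST}, with no assumption on the length of the recurrence.
\end{example}

\begin{example}
We show that Darboux transformations are needed in Theorem \ref{main} for every $d$. Let $R=1$ and $\deg q=d$, and assume that $\kappa=q'(-1)$ is not an integer. Then $Q_n=e^{q(\Delta)}(x)_n$, $t=nT^{-1}$ and $\La_0=(1+t)(T-q'(t))$. Take $N=2$, $f_+=1$ and $f_-=x+2$, and put $\psi(n)=n+\kappa+1$.

The kernel of $b_Q(D^2)=(1+t)^2$ is spanned by $(-1)^nn!$ and $(-1)^nn!\,\psi(n)$. These are eigenvectors of $\La_0$ with eigenvalues $-1$ and $-2$. The operator $b_Q(f_-Y^2)=b_Q(Y^2)(\La_0+2)$ kills the second. It does not kill the first, because $Y^2D^2=x(x-1)$. Hence $Q[2,1,x+2]$ is
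\[
P_n=Q_n+\frac{n(n+\kappa+1)}{n+\kappa}\,Q_{n-1}.
\]
Solving $\La V=V\La_0$ gives $\La=T+\sum_{j=0}^de_j(n)t^j$, where the $e_j$ have no integer poles and $e_d$ has no integer zeros. So the $P_n$ are VOP.

We have $\psi(L_0)P_n=\psi(n)DQ_n$ and $\nabla D=-\Delta$. It follows that $LP_n=\la(n)P_n$ with
\[
L=\la(L_0)-\nabla\psi(L_0),\qquad\la(n)=\tfrac12(n+\kappa)(n+\kappa+1).
\]
The order of $L$ is $2(d+1)$, in agreement with Theorem \ref{order}. The coefficient of $x^{n-1}$ in $P_n$ is not a polynomial in $n$, so the system is not of the form \eqref{hor}. For $d=1$ these are Krall--Charlier polynomials, and the form of $L$ is the one found by Dur\'an \cite{Du2}.
\end{example}

\end{document}
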